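\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, twoside=false, vmargin={2cm,3cm}, includehead]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Circ}{\mathbb{S}^1}
\newcommand{\PP}{\mathbb{P}^1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand\qedsymbol{$\blacksquare$}

\title{A reciprocity obstruction to partition regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

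\begin{document}

\begin{abstract}
By Rado's theorem, a homogeneous linear equation is partition regular as soon as it can be solved inside the level sets of completely multiplicative functions.
We show that this principle does not extend to polynomial equations.
We construct an explicit homogeneous equation in four variables which is not partition regular, although any finitely many unimodular completely multiplicative functions are simultaneously as close to $1$ as desired on some solution.
The equation is even partition regular with respect to each pair of variables.
The colouring that avoids it is built from Legendre symbols, and the proof uses quadratic reciprocity.
We also give a short counterexample to the degree zero case of a mean convergence conjecture of Frantzikinakis.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of main results}

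An equation is called \emph{partition regular} if, however one colours $\N:=\{1,2,\dots\}$ with finitely many colours, some colour class contains a solution.
The first example, $x+y=z$, is due to Schur \cite{Schur}, and Rado \cite{Rado} later determined all partition regular linear systems.
Rado's proof shows that very few colourings need to be tested.
If a homogeneous linear system is not partition regular, then for some prime $p$ it is avoided by the colouring that records the last non-zero digit in base $p$.
The classes of this colouring are the level sets of a function in
$$\M:=\big\{f:\N\to\Circ\ :\ f(mn)=f(m)f(n)\text{ for all }m,n\in\N\big\},$$
where $\Circ\subset\C$ is the unit circle.

For homogeneous equations of higher degree no general criterion is known, but one can still test them against $\M$.

\begin{definition}
Let $P\in\Z[x_1,\dots,x_\ell]$ be homogeneous.
The equation $P=0$ is \emph{Bohr regular} if for all $f_1,\dots,f_d\in\M$ and every neighbourhood $I\subset\Circ$ of $1$, it has a solution in $\N^\ell$ with $f_i(x_j)\in I$ for all $i$ and $j$.
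\end{definition}

Partition regularity implies Bohr regularity.
Indeed, one colours $n$ by the approximate position of $(f_1(n),\dots,f_d(n))$ and multiplies a monochromatic solution by a suitable power of $x_1$.

Much of the recent work on non-linear homogeneous equations concerns this weaker property.
For $x^2+y^2=z^2$ it was established for functions with finitely many values by Frantzikinakis, Klurman and Moreira \cite{FKM1}, for pretentious functions by Frantzikinakis and Mountakis \cite{FM}, and in general by Azevedo and Moreira \cite{AM}.
Such results are regarded as evidence for partition regularity.
The reason given in \cite{FKM1} is the analogy with Rado's theorem, together with the expectation that a colouring which avoids a dilation invariant pattern should have multiplicative structure.
Similarly, the survey \cite{Fsurvey} notes that multiplicative functions are the only known source of counterexamples for pairs of variables in homogeneous quadratic equations.
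These papers do not state a general conjecture, so we record the underlying problem as a question.

\begin{question}\label{question}
Is every Bohr regular homogeneous polynomial equation partition regular?
\end{question}

We answer Question \ref{question} in the negative.
The example also passes the other test commonly applied to such equations, introduced in \cite{FH}, in which only two of the variables are required to share a colour.

\begin{theorem}\label{thm:main}
There is a homogeneous polynomial $P\in\Z[x,y,z,w]$ with the following properties.
\begin{enumerate}
\item The equation $P=0$ is Bohr regular.
\item For every finite colouring of $\N$ and every choice of two of the four variables, there is a solution of $P=0$ in $\N^4$ in which these two variables have the same colour.
\item The equation $P=0$ is not partition regular.
\end{enumerate}
The solutions in \textup{(1)} and \textup{(2)} can be taken with $x,y,z,w$ distinct.
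\end{theorem}

The polynomial $P$ is written down in Section \ref{sec:param}.
Up to scaling, its zeros in $\N^4$ have the form $\big(1,S(\tau),R(\tau)^2,S(\tau)R(\tau)^2\big)$, where
\begin{equation}\label{eq:RS}
R(\tau):=\frac{\tau^2(\tau-1)^2(16\tau-7)}{(\tau+1)(2\tau-1)(9\tau-16)},\qquad
S(\tau):=\frac{(\tau-3)(2\tau+1)(3\tau-2)}{(\tau+2)(3\tau-1)(2\tau-3)}.
\end{equation}
Our argument relies on the relation $xw=yz$, and it does not decide Question \ref{question} for equations in three variables.

\subsection{Ergodic interpretation}

Let $\Q^+$ be the multiplicative group of positive rationals.
By a \emph{multiplicative action} we mean a measure preserving action $T=(T_r)_{r\in\Q^+}$ on a probability space $(X,\mu)$.
The first two parts of Theorem \ref{thm:main} will follow from a single recurrence theorem.

\begin{theorem}\label{thm:recurrence}
Let $T,T'$ be commuting multiplicative actions on $(X,\mu)$, let $A\subset X$ be measurable and let $\epsilon>0$.
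Then there are arbitrarily large $\tau\in\Q$ such that
$$\mu\Big(A\cap \big(T_{R(\tau)}T'_{S(\tau)}\big)^{-1}A\Big)>\mu(A)^2-\epsilon.$$
\end{theorem}

In this language, the third part of Theorem \ref{thm:main} is a failure of multiple recurrence along the same parameters.
Sets of integers that are good for single recurrence and bad for multiple recurrence were constructed by Furstenberg \cite{Furstenberg}; see also \cite{FLW}.
Those sets are defined by prescribing the values of a polynomial phase.
The difficulty in Question \ref{question} is that the set must consist of all the solutions of an algebraic equation.

Multiplicative functions also fail to control the convergence of multiple averages.
Frantzikinakis \cite{Fdecomp} studied averages with iterates $T_{R_1(m,n)},\dots,T_{R_\ell(m,n)}$, where each $R_j$ is a product of integer powers of linear forms.
He conjectured that they converge in the mean for finitely generated actions, and for all actions when every $R_j$ has degree zero.
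The second assertion is false.

\begin{theorem}\label{thm:divergence}
There are a multiplicative action $T$ on a space $(X,\mu)$ and functions $F_1,F_2\in L^\infty(\mu)$ such that the averages
$$\frac1{N^2}\sum_{m,n\leq N}\big(F_1\circ T_{m/n}\big)\cdot\big(F_2\circ T_{m^2/n^2}\big)$$
do not converge weakly in $L^2(\mu)$ as $N\to\infty$.
\end{theorem}

\subsection{Parametrization}\label{sec:param}

With $\tau=m/n$ we have $R=R_1/R_2$ and $S=S_1/S_2$, where
\begin{equation}\label{eq:forms}
\begin{aligned}
R_1&=m^2(m-n)^2(16m-7n),&\qquad S_1&=(m-3n)(2m+n)(3m-2n),\\
R_2&=n^2(m+n)(2m-n)(9m-16n),& S_2&=(m+2n)(3m-n)(2m-3n).
\end{aligned}
\end{equation}
The thirteen linear forms in \eqref{eq:forms} are pairwise linearly independent, and all are positive when $m>4n>0$.

Let $G(x,y,z)$ be the resultant of $xS_1-yS_2$ and $xR_1^2-zR_2^2$, viewed as binary forms in $(m,n)$ of degrees $3$ and $10$.
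Then $G$ is a form of degree $13$ with integer coefficients, and we set
\begin{equation}\label{eq:P}
P(x,y,z,w):=G(x,y,z)^2+x^{22}(xw-yz)^2.
\end{equation}
The resultant vanishes exactly when the two binary forms have a common zero in $\PP(\C)$.
Since $S_1,S_2$ are coprime, and so are $R_1,R_2$, a quadruple $(x,y,z,w)\in\N^4$ satisfies $P=0$ if and only if
\begin{equation}\label{eq:param}
y=xS(\tau),\qquad z=xR(\tau)^2,\qquad w=xS(\tau)R(\tau)^2\qquad\text{for some }\tau\in\PP(\C).
\end{equation}

\subsection{Main novelties}

The function $S$ equals $1$ at the three points $0,1,\infty$.
At each of them $R$ has a double zero or a double pole, and modulo squares the leading coefficients are $-7$, $-14$ and $2$.
None of these is a rational square, but in every completion of $\Q$ at least one of them is a square.
This is the familiar mechanism behind polynomials that have a root modulo every integer but no rational root.
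It lets us neutralize any finite set of multiplicative functions by placing $\tau$ near different points at different primes.
The analytic part of this step follows the strategy of \cite{FKM1}: aperiodic functions are removed with a theorem of Frantzikinakis and Host \cite{FH}, and pretentious functions are handled by concentration.
As in \cite{FKM1,AM}, Archimedean characters are controlled by restricting the ratio $m/n$.

The new ingredient is the colouring.
Write $n=ab^2$ with $a$ squarefree, and colour $n$ by a version of the Jacobi symbol $\big(\frac ab\big)$.
The product of the four colours in \eqref{eq:param} is then a symbol that depends only on $\tau$.
Quadratic reciprocity turns it into a product of finitely many local terms.
Refining the colouring by congruence data forces $\tau$ to lie near a prescribed one of $0,1,\infty$ at each relevant prime, and then the local terms multiply to $-1$.
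This last computation is of the kind used for the Brauer--Manin obstruction to the Hasse principle \cite{Iskovskikh,Manin}.
Reciprocity also obstructs a local-global principle for Apollonian packings \cite{HKRS}.

\section{Background}

Throughout, $p$ denotes a prime, $v_p$ is the $p$-adic valuation, $\T:=\R/\Z$ and $e(x):=e^{2\pi ix}$.
We write $\E_{n\in\Omega}$ for the average over a finite set $\Omega$.
A positive integer is \emph{$K$-smooth} if it has no prime factor larger than $K$.

\subsection{Multiplicative functions}

Every $f\in\M$ extends uniquely to a character of $\Q^+$, and this identifies $\M$ with the compact dual group of $\Q^+$.

\begin{definition}
A function $f\in\M$ is \emph{pretentious} if
$$\sum_p\frac{|f(p)-\chi(p)p^{it}|^2}{p}<\infty$$
for some Dirichlet character $\chi$ and some $t\in\R$.
It is \emph{aperiodic} if it has mean value zero on every infinite arithmetic progression.
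\end{definition}

\begin{lemma}[Daboussi--Delange \cite{DD}]\label{lem:dichotomy}
Every $f\in\M$ which is not pretentious is aperiodic.
\end{lemma}

\subsection{Concentration estimates}

The next lemma is a standard consequence of the Tur\'an--Kubilius method; compare \cite[Lemma 2.5]{KMPT}.
We include the proof because the uniformity in $Q$ is important for us.

\begin{lemma}\label{lem:concentration}
Let $\theta_p\in[-1,1]$ satisfy $\sum_p\theta_p^2/p<\infty$.
For $K\in\N$, $r\in\Q^+$ and $N\in\N$ put
$$a_K(r):=\sum_{p>K}\theta_pv_p(r),\qquad A_K(N):=\sum_{K<p\leq N^{1/3}}\frac{\theta_p}p,\qquad
\delta_K:=2\pi\Big(\sum_{p>K}\frac{\theta_p^2}{p}\Big)^{1/2}+\frac2K.$$
Then for every $K$-smooth $Q$ and every $b\in\Z$,
$$\limsup_{N\to\infty}\ \E_{n\leq N,\ n\equiv b\ (Q)}\big|e(a_K(n))-e(A_K(N))\big|\leq\delta_K.$$
\end{lemma}

\begin{proof}
All averages are over $n\leq N$ with $n\equiv b\bmod Q$.
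Let $a'(n)$ be the sum of $\theta_p$ over the primes $p\mid n$ with $K<p\leq N^{1/3}$, and let $a''(n)$ be the sum over the primes $p\mid n$ with $p>N^{1/3}$.
If $d$ is coprime to $Q$, then the proportion of $n$ divisible by $d$ is $1/d+O(Q/N)$.
Expanding the square therefore gives
$$\E\,|a'(n)-A_K(N)|^2\leq\sum_{p>K}\frac{\theta_p^2}p+O(QN^{-1/3}).$$
The sum $a''(n)$ has at most two terms, so $\E\,|a''(n)|^2\ll Q\sum_{p>N^{1/3}}\theta_p^2/p$, which tends to $0$.
Finally, $a_K(n)=a'(n)+a''(n)$ unless $p^2\mid n$ for some $p>K$, and this happens for a proportion at most $1/K+O(QN^{-1/2})$ of $n$.
The lemma follows from $|e(x)-e(y)|\leq\min(2,2\pi|x-y|)$ and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Aperiodic functions}

For an interval $I\subset(0,\infty)$, a modulus $Q\in\N$ and $m_0,n_0\in\Z$, let
\begin{equation}\label{eq:Omega}
\Omega_N:=\big\{(m,n)\in\N^2:\ m,n\leq N,\ \ m/n\in I,\ \ (m,n)\equiv(m_0,n_0)\bmod Q\big\}.
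\end{equation}
If $I$ is open and non-empty, then $|\Omega_N|\sim\kappa(I)N^2/Q^2$, where $\kappa(I)>0$ depends only on $I$.

The following theorem is our only deep input.
It is due to Frantzikinakis and Host \cite{FH}, and in the form below it is a special case of \cite[Theorem 3.1]{FKM2}.

\begin{theorem}\label{thm:FH}
Let $I\subset(0,\infty)$ be a non-empty open interval.
Let $L_1,\dots,L_\ell\in\Z[m,n]$ be pairwise linearly independent linear forms which are positive whenever $m,n>0$ and $m/n\in I$.
If $f_1,\dots,f_\ell\in\M$ and at least one of them is aperiodic, then for all $Q,m_0,n_0$,
$$\lim_{N\to\infty}\ \E_{(m,n)\in\Omega_N}\ \prod_{i=1}^\ell f_i\big(L_i(m,n)\big)=0.$$
\end{theorem}

\subsection{Hilbert symbols}

We recall some facts from \cite[Chapter III]{Serre}.
The Hilbert symbols $(a,b)_p$ on $\Q_p^\times$ and $(a,b)_\R$ on $\R^\times$ take values in $\{\pm1\}$ and are multiplicative in each argument.
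In particular they depend only on the square classes of $a$ and $b$.
We have $(a,b)_\R=-1$ exactly when $a,b<0$.
If $p$ is odd and $a\in\Z_p^\times$, then
\begin{equation}\label{eq:hilbertodd}
(a,b)_p=\Big(\frac ap\Big)^{v_p(b)}.
\end{equation}
For $a,b\in\Z_2^\times$ we have $(a,b)_2=-1$ exactly when $a\equiv b\equiv3\bmod4$, and moreover $(-1,2)_2=1$.
Quadratic reciprocity is equivalent to the product formula
\begin{equation}\label{eq:product}
(a,b)_\R\prod_p(a,b)_p=1\qquad\text{for all }a,b\in\Q^\times.
\end{equation}

\section{Auxiliary results}

\subsection{The special points of the curve}

Let $\mathcal B:=\{0,1,\infty\}$, with local parameters $\xi_0:=\tau$, $\xi_1:=\tau-1$ and $\xi_\infty:=1/\tau$.

\begin{lemma}\label{lem:points}
The functions in \eqref{eq:RS} have the following properties.
\begin{enumerate}
\item $S(\tau)=1$ if and only if $\tau\in\mathcal B$.
\item For $\beta\in\mathcal B$, the rational function $R/(c_\beta\xi_\beta^{o_\beta})$ takes the value $1$ at $\beta$, where
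$$(c_0,o_0)=\big(-\tfrac7{16},2\big),\qquad (c_1,o_1)=\big(-\tfrac9{14},2\big),\qquad (c_\infty,o_\infty)=\big(\tfrac89,-2\big).$$
\item If $S(\tau)\in\{0,\infty\}$, then $R(\tau)\notin\{0,1,-1,\infty\}$.
\item For every prime $p$, at least one of $c_0,c_1,c_\infty$ is a square in $\Q_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows from $S_1-S_2=-20mn(m-n)$, and the second can be read off from \eqref{eq:RS}.
For the third, the values of $R$ at the zeros and poles of $S$ are as follows.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
\tau&3&-\frac12&\frac23&-2&\frac13&\frac32\\ \hline
R(\tau)&\frac{369}{55}&-\frac{135}{328}&-\frac{22}{675}&\frac{702}{85}&-\frac5{351}&-\frac{153}{200}
\end{array}$$
Modulo rational squares, $c_0,c_1,c_\infty$ equal $-7,-14,2$.
Now $-7$ is a square in $\Q_2$ and $2$ is a square in $\Q_7$.
For any other prime, the Legendre symbols of $-7,-14,2$ have product $1$, so they cannot all be $-1$.
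\end{proof}

Next we check that almost all solutions come from rational parameters.

\begin{lemma}\label{lem:rational}
There is a finite set $\mathcal E\subset\Q^+\setminus\{1\}$ such that every solution $(x,y,z,w)\in\N^4$ of $P=0$ with $y/x\notin\mathcal E$ satisfies \eqref{eq:param} for some $\tau\in\Q$.
\end{lemma}

\begin{proof}
The field extension $\Q(\tau)/\Q(S)$ has degree $3$.
We have $R^2\notin\Q(S)$, because $S(0)=S(\infty)$ while $R(0)=0$ and $R(\infty)=\infty$.
Hence $\Q(S,R^2)=\Q(\tau)$, so $\tau$ is a rational function of $S$ and $R^2$ with rational coefficients.
Consequently, outside a finite subset of $\PP(\C)$, any point at which $S$ and $R^2$ take rational values lies in $\Q$.

Let $\mathcal E$ consist of the ratios $y/x$ of those solutions in $\N^4$ which arise from a point of this finite subset.
No solution has $y/x=1$, since $S(\tau)=1$ forces $R(\tau)\in\{0,\infty\}$ by Lemma \ref{lem:points}.
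\end{proof}

\subsection{Local solutions}

\begin{lemma}\label{lem:local}
There are numbers $o(p)\in\{2,-2\}$ with the following property.
For every $K\in\N$ and every sufficiently large $h\in\N$, there are a $K$-smooth $Q$ and $m_0,n_0\in\Z$ such that all $m,n\in\N$ with $(m,n)\equiv(m_0,n_0)\bmod Q$ satisfy
\begin{equation}\label{eq:local}
R(m/n)\in p^{o(p)K!h}\big(1+p^K\Z_p\big)\quad\text{and}\quad S(m/n)\in1+p^K\Z_p\qquad\text{for every }p\leq K.
\end{equation}
\end{lemma}

\begin{proof}
For each $p$, use Lemma \ref{lem:points} to choose $\beta\in\mathcal B$ and $\gamma\in\Q_p$ with $c_\beta=\gamma^2$, and put $o(p):=o_\beta$.
Define $\tau_p\in\Q_p$ by $\xi_\beta(\tau_p)=p^{K!h}\gamma^{-2/o_\beta}$, so that $c_\beta\,\xi_\beta(\tau_p)^{o_\beta}=p^{o(p)K!h}$.
As $h\to\infty$ we have $\tau_p\to\beta$.
By the first two parts of Lemma \ref{lem:points}, for large $h$ the point $\tau_p$ satisfies the two conditions that \eqref{eq:local} imposes at $p$.

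These conditions are open.
Writing $\tau_p=m_p/n_p$ with $m_p,n_p\in\Z_p$, they therefore hold for all $(m,n)$ congruent to $(m_p,n_p)$ modulo a large power of $p$.
The Chinese remainder theorem combines these congruences for $p\leq K$.
\end{proof}

\subsection{A compactness lemma}

We now show that, conversely, strong congruence conditions on $R$ and $S$ force $\tau$ to be close to $\mathcal B$.
For a prime $p$ and an even integer $k\geq4$, let
$$V_{p,k}:=p^{k\Z}\big(1+p^k\Z_p\big).$$
This is a subgroup of finite index in $\Q_p^\times$, and it consists of squares.
We also write
\begin{equation}\label{eq:U}
R=\frac89\,U_1U_2\Big(\frac{\tau(\tau-1)}{\tau+1}\Big)^2,\qquad\text{where}\quad U_1:=\frac{\tau+1}{\tau-\frac12},\quad U_2:=\frac{\tau-\frac7{16}}{\tau-\frac{16}9}.
\end{equation}
On $\mathcal B$ the functions $U_1,U_2$ take the values
\begin{equation}\label{eq:Uvalues}
(U_1,U_2)(0)=\big(-2,\tfrac{63}{256}\big),\qquad (U_1,U_2)(1)=\big(4,-\tfrac{81}{112}\big),\qquad (U_1,U_2)(\infty)=(1,1).
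\end{equation}

\begin{lemma}\label{lem:compactness}
Fix a prime $p$, and let $k$ be even and sufficiently large.
Suppose that $\tau\in\Q$ and $\eta\in\{\pm1\}$ satisfy $S(\tau)\in V_{p,k}$ and $\eta R(\tau)\in V_{p,k}$.
Then there is $\beta\in\mathcal B$ such that
$$\eta c_\beta,\qquad U_1(\tau)/U_1(\beta),\qquad U_2(\tau)/U_2(\beta)$$
are all squares in $\Q_p^\times$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $(k_i,\tau_i,\eta_i)$ with $k_i\to\infty$.
Passing to a subsequence, we may assume that $\eta_i=\eta$ is constant and that $\tau_i$ converges to some $\beta\in\PP(\Q_p)$.

An element of $V_{p,k}$ either lies in $1+p^k\Z_p$ or has valuation at least $k$ in absolute value.
Hence $S(\beta)$ and $\eta R(\beta)$ both belong to $\{0,1,\infty\}$.
By parts (1) and (3) of Lemma \ref{lem:points}, this implies $\beta\in\mathcal B$.

The squares form an open subgroup of $\Q_p^\times$.
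So for large $i$ the numbers $U_1(\tau_i)/U_1(\beta)$ and $U_2(\tau_i)/U_2(\beta)$ are squares.
So is $R(\tau_i)/c_\beta$, by part (2) of Lemma \ref{lem:points}.
Since $\eta R(\tau_i)$ is a square, $\eta c_\beta$ is a square as well.
Thus $\tau_i$ is not a counterexample.
\end{proof}

\subsection{The reciprocity computation}

Let
$$\Sigma:=\{2,3,5,7,11,13,17,41\}.$$
Fix an even $k\geq4$ for which Lemma \ref{lem:compactness} holds at every $p\in\Sigma$, and let
$$V:=\big\{r\in\Q^+:\ r\in V_{p,k}\text{ for all }p\in\Sigma\big\}.$$
This is a subgroup of finite index in $\Q^+$.

\begin{definition}
For $r,s\in\Q^+$ put
$$\langle r,s\rangle:=\prod_{p\notin\Sigma}\Big(\frac{s\,p^{-v_p(s)}}{p}\Big)^{v_p(r)}\in\{\pm1\}.$$
\end{definition}

Only finitely many factors differ from $1$, and $\langle r,s\rangle$ is multiplicative in each of $r$ and $s$.

\begin{proposition}\label{prop:reciprocity}
If $\tau\in\Q$ satisfies $S(\tau)\in V$ and $|R(\tau)|\in V$, then $\big\langle|R(\tau)|,S(\tau)\big\rangle=-1$.
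\end{proposition}

\begin{proof}
Write $u_1:=U_1(\tau)$ and $u_2:=U_2(\tau)$.
These are non-zero rationals, because $R(\tau)\neq0,\infty$.
Let
$$D:=-\frac{451}{221}=-\frac{11\cdot41}{13\cdot17}.$$

We start with the primes outside $\Sigma$.
At the zeros and poles of $U_1$ and $U_2$, the forms $S_1,S_2$ take the following values.
$$\begin{array}{c|cccc}
(m,n)&(-1,1)&(1,2)&(7,16)&(16,9)\\ \hline
S_1&-20&20&13530&-13530\\
S_2&20&-20&-6630&6630
\end{array}$$
Here $13530=30\cdot11\cdot41$ and $6630=30\cdot13\cdot17$, so every entry is a unit at every $p\notin\Sigma$.

Fix $p\notin\Sigma$.
If $v_p(u_1)\neq0$, then $\tau\in\Z_p$ and $\tau$ is congruent to $-1$ or $\frac12$ modulo $p$.
By the table, $S(\tau)$ is then a $p$-adic unit congruent to $-1$.
Likewise, if $v_p(u_2)\neq0$, then $\tau$ is congruent to $\frac7{16}$ or $\frac{16}9$, and $S(\tau)$ is a $p$-adic unit congruent to $D$.
By \eqref{eq:U} we have $v_p(R(\tau))\equiv v_p(u_1)+v_p(u_2)\bmod2$.
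Using \eqref{eq:hilbertodd}, the factor of $\langle|R(\tau)|,S(\tau)\rangle$ at $p$ is therefore
$$\Big(\frac{-1}p\Big)^{v_p(u_1)}\Big(\frac Dp\Big)^{v_p(u_2)}=(-1,u_1)_p\,(D,u_2)_p.$$
The product formula \eqref{eq:product} now gives
\begin{equation}\label{eq:finiteproduct}
\big\langle|R(\tau)|,S(\tau)\big\rangle=(-1,u_1)_\R\,(D,u_2)_\R\prod_{p\in\Sigma}\lambda_p,\qquad\text{where }\lambda_p:=(-1,u_1)_p\,(D,u_2)_p.
\end{equation}

Let $\eta$ be the sign of $R(\tau)$.
For each $p\in\Sigma$, let $\beta_p\in\mathcal B$ be the point given by Lemma \ref{lem:compactness}.
Among $\pm7,\pm14,\pm2$, only $-7$ is a square in $\Q_2$.
Hence $\eta=1$ and $\beta_2=0$.
Since $-1$ and $D$ are negative, the real factor in \eqref{eq:finiteproduct} is the sign of $u_1u_2$.
By \eqref{eq:U} this sign is $\eta=1$.

It remains to compute $\lambda_p$.
By \eqref{eq:Uvalues} and Lemma \ref{lem:compactness},
$$\lambda_p=\begin{cases}
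(-1,-2)_p\,(D,7)_p&\text{if }\beta_p=0,\text{ which requires $-7$ to be a square in }\Q_p,\\
(D,-7)_p&\text{if }\beta_p=1,\text{ which requires $-14$ to be a square in }\Q_p,\\
1&\text{if }\beta_p=\infty,\text{ which requires $2$ to be a square in }\Q_p.
\end{cases}$$
The number $2$ is a quadratic residue modulo $7,17,41$ and a non-residue modulo $3,5,11,13$.
The number $-7$ is a residue modulo $11$ and a non-residue modulo $3,5,13,17,41$.
Also $-7$ and $-14$ have odd valuation at $7$.
So $\beta_p$ is uniquely determined for every $p\in\Sigma$, and we obtain the following table.
$$\begin{array}{c|cccccccc}
p&2&3&5&7&11&13&17&41\\ \hline
\beta_p&0&1&1&\infty&0&1&\infty&\infty\\
\lambda_p&-1&1&1&1&-1&-1&1&1
\end{array}$$
Indeed, $(-1,-2)_2=-1$, and $(D,7)_2=1$ because $D\equiv1\bmod4$.
At $3$ and $5$ both $D$ and $-7$ are units.
Finally, $\lambda_{11}=\big(\frac7{11}\big)=-1$ and $\lambda_{13}=\big(\frac{-7}{13}\big)=-1$.
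The product in \eqref{eq:finiteproduct} is thus $-1$.
\end{proof}

\section{Proofs of the main results}

\subsection{Single recurrence}

As $\tau\to+\infty$ through the reals, $R(\tau)\to+\infty$ and $S(\tau)\to1$.
So for every large $j\in\N$ we can fix a non-empty open interval $I_j\subset(4,\infty)$ on which $|\log R-j|<1/j$.
These intervals tend to infinity with $j$.
Consequently, for all $t,t'\in\R$,
\begin{equation}\label{eq:archimedean}
\omega_j(t,t'):=\sup_{\tau\in I_j}\big|R(\tau)^{it}S(\tau)^{it'}-e^{ijt}\big|\longrightarrow0\qquad\text{as }j\to\infty.
\end{equation}

Given $K$ and a sufficiently large $h$, fix $Q,m_0,n_0$ as in Lemma \ref{lem:local}, and let $\Omega_N$ be the set \eqref{eq:Omega} with $I=I_j$.
For $f,g\in\M$ and large $N$ define
$$\Lambda_{j,K,h,N}(f,g):=\E_{(m,n)\in\Omega_N}f\big(R(m/n)\big)\,g\big(S(m/n)\big).$$
Let $\mathcal L$ be short for
$$\liminf_{J\to\infty}\ \liminf_{K\to\infty}\ \liminf_{H\to\infty}\ \liminf_{N\to\infty}\ \Re\E_{J<j\leq2J}\ \E_{H<h\leq2H}.$$

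\begin{proposition}\label{prop:positivity}
For all $f,g\in\M$ we have $\mathcal L\big(\Lambda_{j,K,h,N}(f,g)\big)\geq0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:dichotomy} there are two cases.

Case 1: $f$ or $g$ is aperiodic.
By \eqref{eq:forms}, the expression being averaged is a product of elements of $\M$ evaluated at thirteen pairwise independent linear forms.
Two of the factors are $f(16m-7n)$ and $g(m-3n)$.
Theorem \ref{thm:FH} shows that $\Lambda_{j,K,h,N}(f,g)\to0$ as $N\to\infty$, for all $j,K,h$.

Case 2: $f$ and $g$ are pretentious.
Let $(\chi,t)$ and $(\chi',t')$ be the corresponding data, and let $q$ be a common modulus for $\chi$ and $\chi'$.
Assume from now on that $K\geq q$.
Write $f(p)=\chi(p)p^{it}e(\theta_p)$ with $|\theta_p|\leq\frac12$ for $p\nmid q$, and put $\theta_p=0$ for $p\mid q$.
Then $\sum_p\theta_p^2/p<\infty$.
Let $a_K,A_K,\delta_K$ be as in Lemma \ref{lem:concentration}, and let $a_K',\delta_K'$ be the analogous objects for $g$.

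For $r\in\Q^+$ let $r^\sharp:=r\prod_{p\leq K}p^{-v_p(r)}$.
Then
$$f(r)=r^{it}\cdot\prod_{p\leq K}\big(f(p)p^{-it}\big)^{v_p(r)}\cdot\chi(r^\sharp)\cdot e\big(a_K(r)\big),$$
and similarly for $g$.
Take $(m,n)\in\Omega_N$ and put $r=R(m/n)$ and $s=S(m/n)$.
If $p^l$ is a prime power dividing $q$, then $l\leq K$ and the order of $(\Z/p^l\Z)^\times$ divides $K!$.
So \eqref{eq:local} gives $r^\sharp\equiv s^\sharp\equiv1\bmod p^l$, and hence $\chi(r^\sharp)=\chi'(s^\sharp)=1$.
Using \eqref{eq:local} again for the valuations, we obtain
\begin{equation}\label{eq:factorization}
f(r)g(s)=\zeta_K^h\cdot r^{it}s^{it'}\cdot e\big(a_K(r)\big)\,e\big(a_K'(s)\big),\qquad\text{where }\zeta_K:=\prod_{p\leq K}\big(f(p)p^{-it}\big)^{o(p)K!}.
\end{equation}

Let $L$ be one of the linear forms in \eqref{eq:forms}.
On $\Omega_N$ its values lie in $[1,16N]$ and in a single residue class modulo $Q$, and each value is taken at most $N/Q+1$ times.
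Since $|\Omega_N|\sim\kappa(I_j)N^2/Q^2$, Lemma \ref{lem:concentration} gives
$$\limsup_{N\to\infty}\ \E_{(m,n)\in\Omega_N}\big|e\big(a_K(L(m,n))\big)-e\big(A_K(16N)\big)\big|\leq\frac{16\,\delta_K}{\kappa(I_j)}.$$
Each of $R_1$ and $R_2$ is a product of five such forms, so the phases $e(A_K(16N))$ cancel in the quotient.
It follows that
$$\limsup_{N\to\infty}\ \E_{(m,n)\in\Omega_N}\big|e\big(a_K(R(m/n))\big)-1\big|\leq\frac{160\,\delta_K}{\kappa(I_j)}.$$
The same argument applies to $S$, with $a_K'$ and $\delta_K'$.
Together with \eqref{eq:archimedean} and \eqref{eq:factorization}, this yields
$$\limsup_{N\to\infty}\big|\Lambda_{j,K,h,N}(f,g)-\zeta_K^he^{ijt}\big|\leq\omega_j(t,t')+\frac{160(\delta_K+\delta'_K)}{\kappa(I_j)}.$$

The right-hand side does not depend on $h$.
As $H\to\infty$, the average of $\zeta_K^h$ over $H<h\leq2H$ tends to $0$ or $1$.
Moreover $\delta_K,\delta_K'\to0$ as $K\to\infty$.
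Therefore
$$\mathcal L\big(\Lambda_{j,K,h,N}(f,g)\big)\geq\liminf_{J\to\infty}\Big(\min\Big\{0,\ \Re\E_{J<j\leq2J}e^{ijt}\Big\}-\E_{J<j\leq 2J}\omega_j(t,t')\Big).$$
The average of $e^{ijt}$ also tends to $0$ or $1$, so the right-hand side is $0$ by \eqref{eq:archimedean}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:recurrence}]
By the spectral theorem there is a finite Borel measure $\sigma$ on $\M^2$ such that
$$\mu\big(A\cap(T_rT'_s)^{-1}A\big)=\int f(r)g(s)\,d\sigma(f,g)\qquad\text{for all }r,s\in\Q^+.$$
The mass $\sigma(\{(1,1)\})$ is the squared norm of the projection of $1_A$ onto the functions invariant under both actions.
In particular it is at least $\mu(A)^2$.

Each function $\Lambda_{j,K,h,N}$ is continuous on $\M^2$, is bounded by $1$, and equals $1$ at $(1,1)$.
Applying Fatou's lemma once for each of the four limits, and then Proposition \ref{prop:positivity}, we get
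$$\mathcal L\Big(\E_{(m,n)\in\Omega_N}\mu\big(A\cap(T_{R(m/n)}T'_{S(m/n)})^{-1}A\big)\Big)\geq\int\mathcal L\big(\Lambda_{j,K,h,N}(f,g)\big)\,d\sigma(f,g)\geq\mu(A)^2.$$
Hence for arbitrarily large $j$ some rational $\tau\in I_j$ satisfies the required inequality.
\end{proof}

\subsection{Level sets and pairs}

For large $\tau$ we have $\frac12<S(\tau)<1$ and $R(\tau)>2$.
The numbers $1$, $S(\tau)$, $R(\tau)^2$, $S(\tau)R(\tau)^2$ are then positive and distinct.
In this subsection $\tau$ is always taken this large.

\begin{proof}[Proof of Theorem \ref{thm:main}\,\textup{(1)}]
Let $f_1,\dots,f_d\in\M$ and $\epsilon>0$.
On $X=(\Circ)^d\times(\Circ)^d$ with Haar measure, let $T_r$ multiply the first factor by $(f_1(r),\dots,f_d(r))$, and let $T_r'$ do the same to the second factor.
Apply Theorem \ref{thm:recurrence} to a product of arcs of length $\epsilon$.
This gives a large $\tau\in\Q$ such that, with $r=R(\tau)$ and $s=S(\tau)$,
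$$|f_i(r)-1|\leq\epsilon\quad\text{and}\quad|f_i(s)-1|\leq\epsilon\qquad\text{for }i=1,\dots,d.$$
Let $M$ be a common denominator of $s$, $r^2$ and $sr^2$.
By Dirichlet's approximation theorem, some power $x=M^l$ with $l\geq1$ satisfies $|f_i(x)-1|\leq\epsilon$ for all $i$.
Then $(x,xs,xr^2,xsr^2)\in\N^4$ is a solution of $P=0$, and every $f_i$ is within $4\epsilon$ of $1$ at each coordinate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\,\textup{(2)}]
Some colour class $C$ has positive upper density along a multiplicative F{\o}lner sequence.
By Furstenberg's correspondence principle (see \cite{Bergelson} or \cite[Section 2.1]{FKM1}), there are a multiplicative action $T$ and a set $A$ with $\mu(A)>0$ having the following property.
Whenever $n,n'\in\N$ and $\mu(A\cap T_{n'/n}^{-1}A)>0$, there is $l\in\N$ such that $ln$ and $ln'$ both belong to $C$.

In \eqref{eq:param}, the ratio of the two chosen variables is $R(\tau)^aS(\tau)^b$ for certain integers $a,b$.
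Apply Theorem \ref{thm:recurrence} to the commuting actions $r\mapsto T_{r^a}$ and $s\mapsto T_{s^b}$, and clear denominators.
We obtain a solution in $\N^4$ whose two chosen coordinates $n,n'$ satisfy $\mu(A\cap T_{n'/n}^{-1}A)>0$.
A suitable multiple of this solution has both chosen coordinates in $C$.
\end{proof}

\subsection{The colouring}

\begin{proof}[Proof of Theorem \ref{thm:main}\,\textup{(3)}]
For $n\in\N$, let $b(n)$ be the largest integer whose square divides $n$, and put
$$\phi(n):=\langle b(n),n\rangle\in\{\pm1\}.$$
Suppose that $r\in\Q^+$ and that $n$ and $nr^2$ are both in $\N$.
They have the same squarefree part, so $b(nr^2)=r\,b(n)$.
Since the symbol is multiplicative in each argument,
\begin{equation}\label{eq:phi}
\phi(nr^2)=\langle r\,b(n),nr^2\rangle=\phi(n)\,\langle r,n\rangle.
\end{equation}

For each $s$ in the finite set $\mathcal E$ of Lemma \ref{lem:rational}, choose a prime $p_s$ with $v_{p_s}(s)\neq0$.
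We colour $n\in\N$ by the following data:
\begin{itemize}
\item the cosets $nV$ and $b(n)V$ in the finite group $\Q^+/V$;
\item the sign $\phi(n)$;
\item for each $s\in\mathcal E$, the residue of $v_{p_s}(n)$ modulo $|v_{p_s}(s)|+1$.
\end{itemize}
This uses finitely many colours.

Suppose that $(x,y,z,w)$ is a monochromatic solution of $P=0$.
The last item ensures that $y/x\notin\mathcal E$.
By Lemma \ref{lem:rational}, there is $\tau\in\Q$ such that
$$y=xs,\qquad z=xr^2,\qquad w=yr^2,\qquad\text{where }s=S(\tau)\text{ and }r=|R(\tau)|.$$
By the first item, $s=y/x$ and $r=b(z)/b(x)$ both lie in $V$.
Proposition \ref{prop:reciprocity} then gives $\langle r,s\rangle=-1$.
On the other hand, the second item and \eqref{eq:phi} give
$$1=\phi(x)\phi(z)\cdot\phi(y)\phi(w)=\langle r,x\rangle\,\langle r,xs\rangle=\langle r,s\rangle.$$
This contradiction completes the proof.
\end{proof}

\subsection{Divergent averages}

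The example is an infinite dimensional version of the skew products used in \cite{Furstenberg}.

\begin{proof}[Proof of Theorem \ref{thm:divergence}]
Let $\theta_p:=1/(2+\log\log p)$.
By Mertens' theorem and partial summation, $\sum_p\theta_p^2/p$ converges and $\sum_p\theta_p/p$ diverges.
With the notation of Lemma \ref{lem:concentration}, fix $K$ so large that $2\delta_K+6/K\leq1/2$.
Put $\rho(r):=\sum_{p>K}\theta_pv_p(r)^2$.

Let $X:=\big(\prod_{p>K}\T\big)\times\T$ with Haar measure, and define
$$T_r\big((x_p)_p,\,y\big):=\Big(\big(x_p+\theta_pv_p(r)\big)_p,\ \ y+\sum_{p>K}v_p(r)x_p+\tfrac12\rho(r)\Big).$$
Each $T_r$ preserves the measure.
The identity $\rho(rs)=\rho(r)+\rho(s)+2\sum_{p>K}\theta_pv_p(r)v_p(s)$ shows that $T_rT_s=T_{rs}$.
For $F_1:=e(-2y)$ and $F_2:=e(y)$ we compute
$$(F_1\circ T_r)\cdot(F_2\circ T_{r^2})=e(-y)\,e\big(\rho(r)\big).$$
It therefore suffices to show that the numbers $c_N:=\E_{m,n\leq N}e(\rho(m/n))$ do not converge.

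We have $\rho(m/n)=a_K(m)+a_K(n)$ unless some $p>K$ satisfies $p^2\mid m$, $p^2\mid n$ or $p\mid\gcd(m,n)$.
These exceptions form a proportion at most $3/K$ of the pairs.
Lemma \ref{lem:concentration} with $Q=1$ now gives
$$\limsup_{N\to\infty}\big|c_N-e\big(2A_K(N)\big)\big|\leq2\delta_K+\frac6K\leq\frac12.$$
The sequence $A_K(N)$ tends to infinity and its increments tend to zero.
Hence both $1$ and $-1$ are limit points of $e(2A_K(N))$.
We conclude that $\limsup\Re c_N\geq\frac12$ and $\liminf\Re c_N\leq-\frac12$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM}
G.~Azevedo and J.~Moreira.
Pythagorean triples in level sets of completely multiplicative functions.
arXiv:2607.04903, 2026.

\bibitem{Bergelson}
V.~Bergelson.
Multiplicatively large sets and ergodic Ramsey theory.
\emph{Israel J. Math.}, 148:23--40, 2005.

\bibitem{DD}
H.~Daboussi and H.~Delange.
On multiplicative arithmetical functions whose modulus does not exceed one.
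\emph{J. London Math. Soc. (2)}, 26:245--264, 1982.

\bibitem{Fsurvey}
N.~Frantzikinakis.
Partition regularity of homogeneous quadratics: current trends and challenges.
arXiv:2411.17523, 2024.

\bibitem{Fdecomp}
N.~Frantzikinakis.
Decomposition results for multiplicative actions and applications.
Preprint, 2025.

\bibitem{FH}
N.~Frantzikinakis and B.~Host.
Higher order Fourier analysis of multiplicative functions and applications.
\emph{J. Amer. Math. Soc.}, 30:67--157, 2017.

\bibitem{FKM1}
N.~Frantzikinakis, O.~Klurman, and J.~Moreira.
Partition regularity of Pythagorean pairs.
\emph{Forum Math. Pi}, 13:e5, 2025.

\bibitem{FKM2}
N.~Frantzikinakis, O.~Klurman, and J.~Moreira.
Partition regularity of generalized Pythagorean pairs.
arXiv:2407.08360, 2024.

\bibitem{FLW}
N.~Frantzikinakis, E.~Lesigne, and M.~Wierdl.
Sets of $k$-recurrence but not $(k+1)$-recurrence.
\emph{Ann. Inst. Fourier}, 56:839--849, 2006.

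\bibitem{FM}
N.~Frantzikinakis and A.~Mountakis.
Recurrence for pretentious systems along generalized Pythagorean triples.
Preprint, 2025.

\bibitem{Furstenberg}
H.~Furstenberg.
\emph{Recurrence in ergodic theory and combinatorial number theory}.
Princeton University Press, 1981.

\bibitem{HKRS}
S.~Haag, C.~Kertzer, J.~Rickards, and K.~E. Stange.
The local-global conjecture for Apollonian circle packings is false.
\emph{Ann. of Math. (2)}, 200:749--770, 2024.

\bibitem{Iskovskikh}
V.~A. Iskovskikh.
A counterexample to the Hasse principle for systems of two quadratic forms in five variables.
\emph{Mat. Zametki}, 10:253--257, 1971.

\bibitem{KMPT}
O.~Klurman, A.~P. Mangerel, C.~Pohoata, and J.~Ter\"av\"ainen.
Multiplicative functions that are close to their mean.
\emph{Trans. Amer. Math. Soc.}, 374:7967--7990, 2021.

\bibitem{Manin}
Yu.~I. Manin.
Le groupe de Brauer--Grothendieck en g\'eom\'etrie diophantienne.
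In \emph{Actes du Congr\`es International des Math\'ematiciens (Nice, 1970), Tome 1}, pages 401--411. Gauthier-Villars, 1971.

\bibitem{Rado}
R.~Rado.
Studien zur Kombinatorik.
\emph{Math. Z.}, 36:424--480, 1933.

\bibitem{Schur}
I.~Schur.
\"Uber die Kongruenz $x^m+y^m\equiv z^m\pmod p$.
\emph{Jahresber. Deutsch. Math.-Verein.}, 25:114--117, 1916.

\bibitem{Serre}
J.-P. Serre.
\emph{A course in arithmetic}.
Graduate Texts in Mathematics 7. Springer, 1973.

\end{thebibliography}

\end{document}
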